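\documentclass[a4paper,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Unsuspended $E$-theory]{Unsuspended $E$-theory for nuclear quasidiagonal $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
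We prove that the $E$-theory of a separable nuclear quasidiagonal $C^*$-algebra is obtained, without suspending, by group completing its spaces of approximate representations.
More generally, this holds for every separable $C^*$-algebra for which the construction gives a homology theory.
This answers two questions of Bunke.
\end{abstract}

\maketitle

\section{Introduction}

Connes and Higson built $E$-theory out of asymptotic morphisms (\cite{CH90}), and Dadarlat showed that these can be studied through Blackadar's shape theory (\cite{Bla85}, \cite{Dad94}).
There one writes a separable $C^*$-algebra $D$ as the limit of a sequence $D_1\to D_2\to\cdots$ with semiprojective connecting maps.
Homomorphisms defined on $D_n$ then play the role of approximate representations of $D$.

The definition $E(D,B)=[[SD,SB\otimes\K]]$ involves the suspension of $D$.
The objects met in practice, such as almost commuting matrices or quasi-representations of groups, are approximate representations of $D$ itself.
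One would therefore like to remove the suspension.
Dadarlat and Loring did so for homotopy symmetric algebras (\cite{DL94}), but these contain no nonzero projections.

In the presence of projections one has to pass to formal differences, as in the definition of $K_0$.
Building on work of Willett on quasi-representations, Bunke recently carried this out in \cite{Bun26}.
He group completes the representation spaces of the algebras $D_n$, takes the limit over $n$, and obtains a functor $\cR_D$ with a comparison map
\[\alpha_D\colon\cR_D(B)\longrightarrow\Omega^\infty E(D,B)\]
to the $E$-theory space.
Suppose $D$ belongs to the class $\cU_{\mathrm{nq}}$ generated by the nuclear quasidiagonal algebras.
Bunke proves that $\cR_D$ is then a homology theory, that $\alpha_D$ has a section, and that $\alpha_D$ is bijective on the Hausdorff quotients of the component groups.
Passing to these quotients can lose all of $E(D,B)$ (Remark \ref{UHF}).
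He obtains an equivalence for the subclass $\cU_{\mathrm{nqs}}$, whose generators are also required to be semiprojective, and poses the following problems (\cite[Section 1]{Bun26}).
\begin{enumerate}
\item Is $\alpha_D$ an equivalence for every $D$ in $\cU_{\mathrm{nq}}$?
\item Is $\alpha_D$ an equivalence whenever $\cR_D$ is homological?
\end{enumerate}

We answer both questions affirmatively (Theorem \ref{main} and Corollary \ref{nuclear}).
In particular, the suspension can be removed for all separable commutative $C^*$-algebras and for the $C^*$-algebras of all countable amenable groups (Corollary \ref{groups}).

The method loosely resembles Enders' proof that semiprojectivity passes to subalgebras of finite codimension (\cite{End14}).
He moves a lifting problem from an ideal into its multiplier algebra, solves it there, and uses the induced map to the corona algebra to bring the solution back.
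We work with an infinite direct sum, whose multiplier algebra is large enough to hold all stages of an approximate representation at once.
The return trip, which in \cite{End14} rests on finite-dimensionality of the quotient, here rests on the quotient being a limit of direct summands.
The result is that the obstruction to (2) is an idempotent of square zero.
This last step imitates the vanishing of composites of phantom maps in stable homotopy theory (\cite{CS98}).
For question (1) we also use Bunke's theorem that $\cR_D$ is homological, which is not reproved here.

\section{Approximate representations and multiplier algebras}\label{sec preliminaries}

The results of this section hold for every separable $C^*$-algebra $D$.
We show that a class which is invisible at every finite stage can be made to vanish in a multiplier algebra (Proposition \ref{phantom}).
Up to such classes, every class becomes a difference of two homomorphisms into a corona algebra (Proposition \ref{corona}).\\

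Our notation follows \cite[Section 1]{Bun26}.
All $C^*$-algebras other than products and multiplier algebras are separable, and all homomorphisms are $^*$-homomorphisms.
We write $\K$ for the compact operators, $e_{ij}$ for their matrix units, and $B^+$ for the forced unitization of $B$.
Spaces of homomorphisms carry the point-norm topology.

Fix a {\itshape shape system} for $D$, that is, an inductive system $(D_n)_{n\geq1}$ with limit $D$ and semiprojective connecting maps (\cite[Theorem 4.3]{Bla85}).
Precomposition with $D_n\to D_m$ or with $D_n\to D$ is called restriction and written $|_{D_n}$.
Block sum makes $\Hom(D_n,B\otimes\K)$ an $E_\infty$-space, and we let $G_n(B)$ be its group completion.
Then
\[T_n(B)=\operatorname{fibre}\bigl(G_n((B\otimes\K)^+)\to G_n(\C)\bigr),\qquad \cR_D(B)=\holim_n T_n(B).\]
Only the groups
\[g_n^i(B)=\pi_iG_n(B),\qquad t_n^i(B)=\pi_iT_n(B)\quad(i=0,1),\qquad h(B)=\pi_0\cR_D(B)\]
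will be needed.
We use the following standard facts about them.

\begin{enumerate}
\item[(a)] All these functors are homotopy invariant.
They invert the corner inclusions $B\to M_N(B)$ and $B\to B\otimes\K$, which we suppress from the notation.
As the unitization splits, $t_n^i(B)$ is the kernel of $g_n^i((B\otimes\K)^+)\to g_n^i(\C)$, and it is a natural direct summand of $g_n^i((B\otimes\K)^+)$.

\item[(b)] The group $g_n^0(B)$ is the Grothendieck group of the monoid of homotopy classes of homomorphisms $D_n\to B\otimes\K$.
By the group completion theorem (\cite{MS76}), every element of $g_n^1(B)$ is the class of a loop of such homomorphisms.
This class is unchanged by free homotopies and by adding a constant summand.
In both degrees, block sums and sums with orthogonal ranges induce addition.

\item[(c)] There is a natural Milnor exact sequence
\[0\to{\varprojlim}^1\, t_n^1(B)\to h(B)\xrightarrow{(p_n)}\varprojlim t_n^0(B)\to 0.\]
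Here $\varprojlim^1$ is the quotient of $\prod_nt_n^1(B)$ by the sequences of the form $(v_n-v_{n+1}|_{D_n})_n$.
\end{enumerate}

We call $x\in h(B)$ a {\itshape phantom} if $p_n(x)=0$ for all $n$.
By (c), the phantoms are the classes of sequences $(y_n)$ with $y_n\in t_n^1(B)$.
Homomorphisms map phantoms to phantoms.

The corner inclusion $B\to(B\otimes\K)^+$ has zero scalar part, so it induces natural maps $\cl{\,\cdot\,}\colon g_n^i(B)\to t_n^i(B)$.
In particular, a homomorphism $\varphi\colon D_n\to B$ has a class $\cl{\varphi}\in t_n^0(B)$, and a loop $\gamma$ of homomorphisms has a class $\cl{\gamma}\in t_n^1(B)$.
The identity of $D$ defines the {\itshape universal class} $u\in h(D)$.
It satisfies $p_n(\varphi_*u)=\cl{\varphi|_{D_n}}$ for every homomorphism $\varphi\colon D\to B$.

Semiprojectivity enters through the next lemma only.

\begin{lemma}\label{continuity}
Let $X=\varinjlim X_k$.
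\begin{enumerate}
\item For $i=0,1$ and $z\in g_{n+1}^i(X)$, the restriction $z|_{D_n}$ comes from $g_n^i(X_k)$ for some $k$.
\item If $z\in g_{n+2}^0(X_k)$ vanishes in $g_{n+2}^0(X)$, then $z|_{D_n}$ vanishes in $g_n^0(X_l)$ for some $l\geq k$.
\end{enumerate}
Both statements also hold with $t$ in place of $g$.
\end{lemma}

\begin{proof}
We use two results of Blackadar on a limit $Y=\varinjlim Y_k$ (\cite[Theorem 3.1 and Corollary 3.2]{Bla85}).
First, the restriction to $D_n$ of a homomorphism $D_{n+1}\to Y$ is homotopic to a homomorphism that factors through some $Y_k$.
Second, if two homomorphisms $D_{n+1}\to Y_k$ become homotopic in $Y$, then their restrictions to $D_n$ become homotopic in some $Y_l$.

By (b), statement (1) follows from the first result, applied to $Y_k=X_k\otimes\K$ and to $Y_k=\mathcal{C}(\mathbb{T},X_k\otimes\K)$.
For (2), write $z=[\varphi]-[\psi]$.
There is $\eta\colon D_{n+2}\to X\otimes\K$ such that $\varphi\oplus\eta$ and $\psi\oplus\eta$ are homotopic over $X$.
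After restricting to $D_{n+1}$ and increasing $k$, we may assume that $\eta$ factors through $X_k\otimes\K$.
Now the second result applies.
The statements for $t$ follow from (a), since $(X\otimes\K)^+=\varinjlim(X_k\otimes\K)^+$.
\end{proof}

Put $B'=(B\otimes\K)^+$ and let $\kappa\colon B\to B'$ be the corner inclusion.
Elements of $t_n^i(B)$ are given by homomorphisms which may have a nonzero scalar part.
The following lemma lets us disregard this after applying $\kappa$.

\begin{lemma}\label{unitization}
For $z\in t_n^i(B)\subseteq g_n^i(B')$ we have $\kappa_*z=\cl{z}$ in $t_n^i(B')$.
If $x\in h(B)$ and $\kappa_*x$ is a phantom, then $x$ is a phantom.
\end{lemma}

\begin{proof}
The map $\kappa_*$ is induced by the unitization of $\kappa\otimes\id\colon B\otimes\K\to B'\otimes\K$.
The two corner inclusions $\K\to\K\otimes\K$ are homotopic, so we may replace $\kappa\otimes\id$ by $y\mapsto y\otimes e_{11}$.
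The unitization of the latter map is
\[B'\to(B'\otimes\K)^+,\qquad y\mapsto y\otimes e_{11}+\chi(y)(1-1_{B'}\otimes e_{11}),\]
where $\chi\colon B'\to\C$ is the scalar part.
This is an orthogonal sum of two homomorphisms.
The first induces $\cl{\,\cdot\,}$.
The second factors through $\chi$ and therefore induces zero on $t_n^i(B)$.

Now let $\kappa_*x$ be a phantom.
By what we just proved, $p_{n+2}(x)\in g_{n+2}^0(B')$ vanishes over
\[(B'\otimes\K)^+=\varinjlim M_k(B')^+.\]
By Lemma \ref{continuity}, $p_n(x)$ vanishes over $M_k(B')^+=M_k(B')\oplus\C$ for some $k$.
Projecting to the first summand and using (a) gives $p_n(x)=0$.
\end{proof}

We will have to combine infinitely many homotopies into one, which requires equicontinuity.
Trading the length of a path for matrix size is a familiar device, for instance in controlled $K$-theory (\cite{WY}).
The following version also preserves the homotopy class of the path.

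\begin{lemma}\label{short}
Let $(\gamma_t)_{t\in[0,1]}$ be a path in $\Hom(X,Y)$, let $F\subseteq X$ be finite and let $\varepsilon>0$.
There are $N\geq2$, a homomorphism $\eta\colon X\to M_{N-1}(Y)$ and a path $\tilde\gamma$ in $\Hom(X,M_N(Y))$ such that $\tilde\gamma$ is homotopic to $\gamma\oplus\eta$ relative to the endpoints and
\[\|\tilde\gamma_s(a)-\tilde\gamma_t(a)\|\leq8\pi|s-t|\,\|a\|+\varepsilon\qquad(a\in F,\ s,t\in[0,1]).\]
\end{lemma}

\begin{proof}
Choose $N$ such that $\|\gamma_s(a)-\gamma_t(a)\|\leq\varepsilon$ for $a\in F$ and $|s-t|\leq1/N$.
Put $\eta=\diag(\gamma_{1/N},\dots,\gamma_{(N-1)/N})$ and consider the continuous map
\begin{gather*}
\Theta\colon[0,1]^N\times SU(N)\to\Hom(X,M_N(Y)),\\
\Theta(t_1,\dots,t_N;v)=v\diag(\gamma_{t_1},\dots,\gamma_{t_N})v^*.
\end{gather*}
Let $r_j(\theta)\in SO(N)$ be the rotation by $\theta$ in the coordinates $j$ and $j+1$, and let $v=r_1(\pi/2)\cdots r_{N-1}(\pi/2)$.
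Set
\[P_0=\bigl(0,\tfrac1N,\dots,\tfrac{N-1}N;1\bigr),\qquad P_1=\bigl(\tfrac1N,\dots,\tfrac{N-1}N,1;v\bigr).\]
We join $P_0$ to $P_1$ as follows.
For $j=1,\dots,N$ in turn, move $t_j$ from $(j-1)/N$ to $j/N$.
If $j<N$, then multiply the unitary on the right by $r_j(\theta)$, with $\theta$ running from $0$ to $\pi/2$.
During this rotation $t_j=t_{j+1}$, so $\Theta$ is constant.
At the end of each rotation, conjugation by the unitary carries the entry that moves next to the first position and keeps the other entries in their order.
Hence $\Theta$ maps our path to $\gamma\oplus\eta$, traversed with pauses.

The domain of $\Theta$ is simply connected, so we may take $\tilde\gamma$ to be the image of any other path from $P_0$ to $P_1$.
Write $v=e^{iH}$ with $H$ self-adjoint, $\operatorname{tr}H=0$ and $\|H\|\leq2\pi$.
On $[0,\frac12]$ move all the $t_j$ simultaneously and linearly.
This changes the value at $a\in F$ by at most $\varepsilon$.
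On $[\frac12,1]$ follow $s\mapsto e^{i(2s-1)H}$.
This changes the value at $a$ with speed at most $4\|H\|\,\|a\|\leq8\pi\|a\|$.
\end{proof}

Suppose we are given paths $\tilde\gamma^{(m)}$, $m\geq n$, of homomorphisms from $D_n$ to an algebra $L$.
Suppose that $\tilde\gamma^{(m)}$ satisfies the estimate of Lemma \ref{short}, with $\varepsilon=1/m$, on the first $m$ terms of a fixed dense sequence in $D_n$.
Then the paths are equicontinuous on each term of that sequence, and hence on each element of $D_n$.
So they define a single path in $\Hom(D_n,\prod_mL)$, where the coordinates $m<n$ are set equal to zero.

We now introduce the multiplier algebra in which this happens.
Given $B$, put
\[L_0=B'\otimes\K,\qquad L=L_0\otimes\K,\qquad I=\bigoplus_{m\geq1}L,\qquad I_k=\bigoplus_{m\leq k}L.\]
We regard $L_0\subseteq M_N(L_0)\subseteq L$ as upper left corners and also write $\kappa$ for the resulting map $B\to L$.
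By an {\itshape intermediate algebra} we mean a separable $C^*$-algebra $A$ with
\[I\subseteq A\subseteq\prod_mL\subseteq\mathcal{M}(I).\]
Each $I_k$ is a direct summand of $A$.
The quotient $Q=A/I$ is a subalgebra of the corona algebra of $I$, and $Q=\varinjlim A/I_k$.

\begin{lemma}\label{pure}
Let $A$ be an intermediate algebra.
\begin{enumerate}
\item The kernel of $h(I)\to h(A)$ consists of phantoms.
\item Every phantom in $h(SQ)$ lifts to $h(SA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w$ be in the kernel.
Since $I=\varinjlim I_k$, Lemma \ref{continuity} shows that $p_n(w)=p_{n+1}(w)|_{D_n}$ is the image of some $z\in t_n^0(I_k)$.
The composite $I_k\to I\to A\to I_k$ is the identity, and $p_n(w)$ vanishes over $A$.
Hence $z=0$ and $p_n(w)=0$.

(2) Let the phantom be the class of $(y_n)$ with $y_n\in t_n^1(SQ)$.
By (c), it is also the class of $(y_{n+1}|_{D_n})$.
By Lemma \ref{continuity}, $y_{n+1}|_{D_n}$ lifts to $t_n^1(S(A/I_k))$ for some $k$ depending on $n$.
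As $A\to A/I_k$ splits, it lifts further to some $z_n\in t_n^1(SA)$.
The class of $(z_n)$ is the required lift.
\end{proof}

Part (1) has a converse: all phantoms arise from this situation.
Let
\[f\colon I\to L\otimes\K,\qquad f((a_m))=\sum_m a_m\otimes e_{mm}.\]

\begin{proposition}\label{phantom}
For every phantom $x\in h(B)$ there are an intermediate algebra $A$ and an element $w$ in the kernel of $h(I)\to h(A)$ such that $f_*w=\kappa_*x$.
\end{proposition}

\begin{proof}
Let $x$ be the class of $(y_n)$ with $y_n\in t_n^1(B)\subseteq g_n^1(B')$.
Choose a dense sequence in each $D_n$.
Let $F_m\subseteq D_m$ consist of the images of the first $m$ terms of the sequences in $D_1,\dots,D_m$.
By (b), $y_m$ is the class of a loop in $\Hom(D_m,L_0)$.
Apply Lemma \ref{short} to this loop, with $F=F_m$ and $\varepsilon=1/m$.
We obtain a loop $\gamma^{(m)}$ in $\Hom(D_m,L)$, and $\cl{\gamma^{(m)}}=\kappa_*y_m$ by (b) and Lemma \ref{unitization}.

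Let $\iota_m\colon L\to I$ be the inclusion of the $m$-th summand.
Let $w\in h(I)$ be the class of the sequence $(\iota_{n*}\cl{\gamma^{(n)}})_n$.
Each $f\circ\iota_n$ is homotopic to the corner inclusion, so $f_*w=\kappa_*x$.

By the observation following Lemma \ref{short}, the formula
\[\Gamma^{(n)}=\bigl(\gamma^{(m)}|_{D_n}\bigr)_{m\geq n}\]
defines a loop in $\Hom(D_n,\prod_mL)$ for each $n$.
Let $A$ be generated by $I$ and the ranges of all these loops.
It is separable.
Now $\Gamma^{(n)}$ is the orthogonal sum of $\iota_n\circ\gamma^{(n)}$ and $\Gamma^{(n+1)}|_{D_n}$.
Therefore
\[\iota_{n*}\cl{\gamma^{(n)}}=\cl{\Gamma^{(n)}}-\cl{\Gamma^{(n+1)}}|_{D_n}\qquad\text{in }t_n^1(A).\]
By (c), $w$ vanishes in $h(A)$.
\end{proof}

If an intermediate algebra contains the constant sequences, we write $\Delta\colon L\to A$ for the diagonal map and $\delta\colon L\to Q$ for its composite with the quotient map.

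\begin{proposition}\label{corona}
For every $x\in h(B)$ there are an intermediate algebra $A$ containing the constant sequences and homomorphisms $\Phi,\Psi\colon D\to Q$ such that
\[\delta_*\kappa_*x-\Phi_*u+\Psi_*u\]
is a phantom.
Moreover, if $x'\in h(L)$ and $\delta_*x'$ is a phantom, then $x'$ is a phantom.
\end{proposition}

\begin{proof}
Write $p_n(x)=[\varphi_n]-[\psi_n]$ in $g_n^0(B')$, with homomorphisms $\varphi_n,\psi_n\colon D_n\to L_0$.
By Lemma \ref{unitization},
\[p_n(\kappa_*x)=\cl{\varphi_n}-\cl{\psi_n}.\]
For $m\geq n$ we have $p_m(x)|_{D_n}=p_n(x)$.
By (b), the homomorphisms $\varphi_m|_{D_n}\oplus\psi_n$ and $\varphi_n\oplus\psi_m|_{D_n}$ therefore become homotopic after adding a common summand.
Lemma \ref{short} turns this homotopy into a path in $\Hom(D_n,L)$ from
\[\diag(\varphi_m|_{D_n},\psi_n,\eta_{n,m})\qquad\text{to}\qquad\diag(\varphi_n,\psi_m|_{D_n},\eta_{n,m})\]
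for some homomorphism $\eta_{n,m}$.
We arrange that its estimate holds, with $\varepsilon=1/m$, on the first $m$ terms of a dense sequence in $D_n$.
For fixed $n$, these paths combine to a path in $\Hom(D_n,\prod_mL)$.

Choose an intermediate algebra $A$ which contains the constant sequences and the ranges of all the combined paths.
We also require $A$ to be invariant under left and right multiplication by the matrix units of the last tensor factor of $L$, acting in every coordinate.
Then the three diagonal blocks of each endpoint are homomorphisms into $A$, and a rotation inside $A$ moves the second block to the first position.
Cancelling the class of $(\eta_{n,m})_m$ gives
\begin{equation}\label{identity}
\cl{(\varphi_m|_{D_n})_{m\geq n}}+\cl{(\psi_n)_{m\geq n}}=\cl{(\varphi_n)_{m\geq n}}+\cl{(\psi_m|_{D_n})_{m\geq n}}\tag*{($\ast$)}
\end{equation}
in $t_n^0(A)$.

Modulo $I$, the homomorphisms $(\varphi_m|_{D_n})_{m\geq n}$ are compatible as $n$ varies.
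They thus define $\Phi\colon D\to Q$, and the $\psi_m$ define $\Psi$ in the same way.
The image of \ref{identity} in $t_n^0(Q)$ reads
\[p_n(\Phi_*u)-p_n(\Psi_*u)=\cl{\delta\circ\varphi_n}-\cl{\delta\circ\psi_n}=p_n(\delta_*\kappa_*x).\]
This proves the first claim.

Finally, let $\delta_*x'$ be a phantom.
Then $p_{n+2}(\Delta_*x')$ vanishes over $Q=\varinjlim A/I_k$.
By Lemma \ref{continuity}, $p_n(\Delta_*x')$ vanishes over some $A/I_k$.
Evaluation at the coordinate $k+1$ gives $p_n(x')=0$.
\end{proof}

\section{A comparison result for $E$-theory}\label{sec main}

We can now compare $\cR_D$ with $E$-theory.
We begin with the relevant definition and with the facts about $\alpha_D$ that we take from \cite{Bun26}.
Background on $E$-theory can be found in \cite[Section 25]{Bla98}.

\begin{definition}[{\cite[Section 2]{Bun26}}]
A functor from separable $C^*$-algebras to grouplike $E_\infty$-spaces is {\itshape homological} if it vanishes on the zero algebra, is homotopy invariant, inverts corner inclusions, sends short exact sequences to fibre sequences, and preserves pullbacks along Schochet fibrations.
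\end{definition}

The functor $\Omega^\infty E(D,-)$ is homological.
The comparison map $\alpha_D$ is a natural transformation of $E_\infty$-spaces, and it sends the universal class $u$ to the class of $\id_D$.
We write $\alpha\colon h(B)\to E(D,B)$ for the induced map on components.
If $\cR_D$ is homological, then $h$ is half-exact.\\

Here is the plan of the proof.
Half-exactness provides a section of $\alpha$, so the kernel of $\alpha$ is the range of a natural idempotent $\nu$.
This idempotent kills the classes of homomorphisms defined on $D$.
By Proposition \ref{corona}, one then expects its range to consist of phantoms.
A phantom vanishes in an intermediate algebra and is therefore the boundary of a class over $SQ$.
If the phantom is in the range of $\nu$, the class over $SQ$ can be chosen in the range of $\nu$ too.
It is then a phantom itself, so it lifts and has zero boundary.
Some care is needed because $\nu$ is defined only on the limit $h$ and need not act on the groups $t_n^i$.

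\begin{theorem}\label{main}
Let $D$ be a separable $C^*$-algebra.
\begin{enumerate}
\item If $h=\pi_0\cR_D$ is half-exact, then $\alpha\colon h(B)\to E(D,B)$ is an isomorphism for every separable $B$.
\item The map $\alpha_D\colon\cR_D\to\Omega^\infty E(D,-)$ is an equivalence if and only if $\cR_D$ is homological.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $h$ is half-exact.
It is homotopy invariant and stable by (a), so by the universal property of $E$-theory it extends to an additive functor on the $E$-theory category (\cite{Hig90}, \cite[Theorem 25.6.1]{Bla98}).
That category is a category of fractions, so the natural transformation $\alpha$ commutes with the action of $E$-theory classes.
As in \cite[Theorem A]{Bun26}, the formula $\sigma(\xi)=\xi_*u$ then defines a natural section $\sigma\colon E(D,B)\to h(B)$ of $\alpha$.
Put
\[\nu=\id-\sigma\circ\alpha.\]
This is a natural idempotent endomorphism of $h$ with range $\ker\alpha$, and $\nu(u)=0$.
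We have to show that $\nu=0$.

For each intermediate algebra $A$ there is an exact sequence
\begin{equation}\label{les}
h(SA)\longrightarrow h(SQ)\overset{\partial}{\longrightarrow}h(I)\longrightarrow h(A)\tag*{($\ast\ast$)}
\end{equation}
by \cite[Section 21.4]{Bla98}.
The map $\partial$ is built from the homomorphisms of $SQ$ and $I$ into the mapping cone of $A\to Q$, the second of which is inverted by $h$.
Hence $\nu$ commutes with $\partial$.

\smallskip
{\itshape Step 1: $\nu$ maps phantoms to phantoms, over every algebra $B$.}
Let $x\in h(B)$ be a phantom, and choose $A$ and $w$ as in Proposition \ref{phantom}.
By naturality, $\nu(w)$ also lies in the kernel of $h(I)\to h(A)$.
So $\nu(w)$ is a phantom by Lemma \ref{pure}(1).
Then $\kappa_*\nu(x)=f_*\nu(w)$ is a phantom, and so is $\nu(x)$ by Lemma \ref{unitization}.

\smallskip
{\itshape Step 2: the range of $\nu$ consists of phantoms, over every algebra $B$.}
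Let $x\in h(B)$, and choose $A$, $\Phi$ and $\Psi$ as in Proposition \ref{corona}.
Since $\nu(u)=0$, we have
\[\delta_*\kappa_*\nu(x)=\nu\bigl(\delta_*\kappa_*x-\Phi_*u+\Psi_*u\bigr).\]
This is a phantom by Step 1, applied over $Q$.
By the last statement of Proposition \ref{corona} and by Lemma \ref{unitization}, $\nu(x)$ is a phantom.

\smallskip
{\itshape Step 3: $\nu=0$.}
Let $x\in h(B)$ satisfy $x=\nu(x)$.
By Step 2, $x$ is a phantom.
Choose $A$ and $w$ as in Proposition \ref{phantom}.
By \ref{les} we have $w=\partial y$ for some $y\in h(SQ)$, and therefore
\[\kappa_*x=\nu(\kappa_*x)=\nu(f_*\partial y)=f_*\partial\,\nu(y).\]
Step 2, applied over $SQ$, shows that $\nu(y)$ is a phantom.
By Lemma \ref{pure}(2) it lifts to $h(SA)$, so $\partial\,\nu(y)=0$ by \ref{les}.
Thus $\kappa_*x=0$.
A half-exact homotopy functor is split exact, so $h(B\otimes\K)\to h(B')$ is injective.
Together with stability this shows that $\kappa_*$ is injective, whence $x=0$.
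This proves (1).

\smallskip
For (2), suppose that $\cR_D$ is homological.
The cone extension gives $\cR_D(SB)\simeq\Omega\cR_D(B)$, and likewise for $\Omega^\infty E(D,-)$.
These equivalences are compatible with $\alpha_D$.
Hence the map induced by $\alpha_D$ on $\pi_i$ at $B$ is identified with $\alpha$ at $S^iB$, which is bijective by (1).
Since both spaces are grouplike, $\alpha_D$ is an equivalence.
The converse holds because $\Omega^\infty E(D,-)$ is homological.
\end{proof}

The class $\cU_{\mathrm{nq}}$ is defined in \cite{Bun26} inside the target of the universal homotopy invariant, stable functor to an additive $\infty$-category that preserves finite products and countable filtered colimits.
It is generated by the separable nuclear quasidiagonal algebras under equivalences, retracts, finite products and countable filtered colimits.
By \cite[Theorem A(1)]{Bun26}, $\cR_D$ is homological for every $D$ in this class.
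Theorem \ref{main} thus gives the following.

\begin{corollary}\label{nuclear}
The map $\alpha_D\colon\cR_D(B)\to\Omega^\infty E(D,B)$ is an equivalence for every $D$ in $\cU_{\mathrm{nq}}$ and every separable $B$.
In particular, if $D$ is separable, nuclear and quasidiagonal, then $\pi_0\cR_D(B)\cong KK(D,B)$, and there is a natural exact sequence
\[0\to{\varprojlim}^1\,t_n^1(B)\to KK(D,B)\to\varprojlim t_n^0(B)\to0.\]
\end{corollary}

The second statement uses only (c) and the agreement of $E$ and $KK$ on nuclear algebras.
No universal coefficient theorem is assumed.

Group algebras are the main source of examples.
The $C^*$-algebra of a countable amenable group is nuclear, and it is quasidiagonal by \cite{TWW17}.
It is shown in \cite{Bun26} that $\cU_{\mathrm{nq}}$ also contains the full $C^*$-algebras of finite free products of such groups, and that it is closed under maximal tensor products.
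This yields the next corollary.

\begin{corollary}\label{groups}
Let $\Gamma$ be a finite direct product of finite free products of countable amenable groups.
Then $\cR_{C^*(\Gamma)}(B)\simeq\Omega^\infty E(C^*(\Gamma),B)$ for every separable $B$.
\end{corollary}

\begin{remark}\label{UHF}
The phantom classes cannot be neglected.
Take $D=M_{2^\infty}$ with $D_n=M_{2^n}$, and take $B=S\C$.
Then all the groups $t_n^0(B)$ vanish, while $KK(D,B)=\operatorname{Ext}(\Z[\frac12],\Z)$ is uncountable.
So a comparison of Hausdorff quotients sees nothing of this group.
This particular algebra is a limit of finite-dimensional ones and is already treated in \cite{Bun26}.
Corollary \ref{nuclear} accounts for the phantom classes without assuming any approximation by semiprojective algebras.
\end{remark}

\begin{remark}
The exact sequence in Corollary \ref{nuclear} is a relative of the Milnor sequences of Willett and Yu (\cite{WY}) and of Carri\'on (\cite{Car26}).
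The former is built from controlled Kasparov cycles, and the latter from the suspended picture of $E$-theory.
The outer terms here involve only homomorphisms from $D_n$ to $(B\otimes\K)^+\otimes\K$ and loops of such homomorphisms.
\end{remark}

\begin{remark}
Some hypothesis on $D$ is necessary, since $\cR_{\mathcal{O}_\infty}$ is not homological (\cite{Bun26}).
Bunke also asks whether $\cU_{\mathrm{nqs}}=\cU_{\mathrm{nq}}$, and points out that a positive answer would settle question (1) of the introduction.
We do not decide this.
Our argument avoids it by using only that the connecting maps of a shape system are semiprojective, which can be arranged for every separable $C^*$-algebra.
\end{remark}

\end{document}
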